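\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal E}

\begin{document}

\title[Inner equilibrium measures without balayage]{On the characterizations of inner equilibrium measures: a short proof without balayage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 31C15}
\keywords{Inner capacity, inner equilibrium measure, perfect kernel, Gauss functional, first and second maximum principles}

\begin{abstract}
N.~Zorii found six characterizations of the inner equilibrium measure of an arbitrary set in a locally compact space, for a perfect kernel obeying the first and second maximum principles. She derived them from Fuglede's existence theorem and the theory of inner balayage. We prove them, together with the existence theorem, directly from the definitions. The tools are the point of least norm in a convex set and the vague lower semicontinuity of integrals. The proof also shows that three of the characterizations need no maximum principle.
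\end{abstract}

\maketitle

\section{Introduction}

Equilibrium measures are traditionally constructed in two stages. Compact sets are treated first, by the variational method of Gauss and O.~Frostman \cite{Fr}, and an arbitrary set is then exhausted by its compact subsets. The second stage is due to H.~Cartan \cite{Ca1,Ca2} for the Newtonian kernel, and to B.~Fuglede \cite{F1} for consistent kernels on a locally compact space $X$.

N.~Zorii \cite{Z} combined this construction with her theory of inner balayage \cite{Zb} to describe the resulting measure in six further ways. The aim of this note is to obtain her theorem by a direct argument.

Let $\kappa$ be a perfect kernel on $X$ (the terminology is recalled in Sect.~\ref{sec-pot}). We write $\kappa\mu$ for the potential of a measure $\mu$, $\|\mu\|^2$ for its energy, and $\E^+$ for the cone of positive measures of finite energy. For $A\subset X$, the measures in $\E^+$ concentrated on $A$ form a cone $\E^+_A$, whose strong closure in $\E^+$ is denoted by $\E'_A$. Put
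\begin{align*}
G(\mu)&:=2\mu(X)-\|\mu\|^2,\\
\widehat\E'_A&:=\bigl\{\mu\in\E'_A:\ \kappa\mu\leqslant1\text{ \ $\mu$-a.e.}\bigr\},\\
\Gamma^+_A&:=\bigl\{\nu\in\E^+:\ \kappa\nu\geqslant1\text{ \ n.e.\ on $A$}\bigr\}.
\end{align*}
The symbol $K\uparrow A$ indicates a limit along the family $\mathfrak C_A$ of compact subsets of $A$, directed by inclusion.

\begin{theorem}[{Zorii \cite[Theorem~1.1]{Z}}]\label{main}
Let $\kappa$ be perfect and obey the first and second maximum principles, and let $A\subset X$ be any set of finite inner capacity $c_*(A)$. Then $\Gamma^+_A$ contains exactly one measure $\gamma_A$ of least energy, and each of the following assertions holds and singles out this measure.
\begin{itemize}
\item[(a)] $\kappa\gamma_A\leqslant\kappa\nu$ on $X$ for every $\nu\in\Gamma^+_A$, and no other member of $\Gamma^+_A$ has this property.
\item[(b)] The maximum of $G$ on $\E'_A$ equals $c_*(A)$ and is attained precisely at $\gamma_A$.
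\item[(c)] The maximum of $\mu(X)$ on $\widehat\E'_A$ equals $c_*(A)$ and is attained precisely at $\gamma_A$.
\item[(d)] The relations $\mu\in\E'_A$ and $\mu(X)\geqslant\|\mu\|^2\geqslant c_*(A)$ hold if and only if $\mu=\gamma_A$.
\item[(e)] The relations $\mu\in\E'_A$ and $\kappa\mu=1$ n.e.\ on $A$ hold if and only if $\mu=\gamma_A$.
\item[(f)] As $K\uparrow A$,
\[\gamma_K\to\gamma_A\text{ strongly},\qquad\gamma_K\to\gamma_A\text{ vaguely},\qquad\kappa\gamma_K\uparrow\kappa\gamma_A\text{ on $X$},\]
and any one of these relations determines $\gamma_A$ within $\E^+$. Here $\gamma_K$ is the unique measure in $\E^+_K$ whose potential equals $1$ n.e.\ on $K$.
\end{itemize}
\end{theorem}

The proof uses each maximum principle just once, and therefore gives somewhat more.

\begin{theorem}\label{refined}
Let $\kappa$ be any perfect kernel, let $c_*(A)<\infty$, and in {\rm(f)} let $\gamma_K$ mean the measure of least energy in $\Gamma^+_K$. Then $\gamma_A$ still exists and is unique, and {\rm(b)}, {\rm(c)}, {\rm(d)} and the first two relations in {\rm(f)} still characterize it. The first maximum principle alone suffices for {\rm(e)}. The second alone suffices for {\rm(a)} and for the third relation in {\rm(f)}.
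\end{theorem}

Both theorems are proved in Sects.~\ref{sec-constr} and~\ref{sec-char}. We define $\gamma_A$ at once for arbitrary $A$, as a point of least norm. The point needing care is that no mass is lost in passing to the strong closure. This is settled by integrating the lower semicontinuous function $(\kappa\gamma_A-1)^+$ along a minimizing sequence, see \eqref{step}. After that, the single inequality
\begin{equation}\label{key}
\|\nu-\mu\|^2\leqslant\|\nu\|^2-G(\mu)\quad\text{for all $\nu\in\Gamma^+_A$ and $\mu\in\E'_A$}
\end{equation}
yields everything that does not involve a maximum principle.

\begin{remark}
The proof in \cite[Section~9]{Z}\footnote{Results in \cite{Z,Zb,Ze,Zp} are quoted with the numbering of the arXiv versions.} identifies $\gamma_A$ with its own inner balayage onto $A$. It depends on the theory of \cite{Zb}, on Fuglede's existence theorem \cite[Theorem~4.1]{F1} and the compact case underlying it, on a separately proved formula for $c_*(A)$ \cite[Theorem~4.1]{Z}, and on a strengthened countable subadditivity of inner capacity. None of these is used below. Among later papers, \cite{Ze} refers to \cite{Z} for these characterizations, while \cite{Zp} studies related variational problems without the second maximum principle, assuming $X$ second-countable and $\E^+_A$ strongly closed.
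\end{remark}

\begin{remark}
Several of our steps are known. The Hilbert space method is that of Cartan and Fuglede. The convergence of minimizing nets to a multiple of $\gamma_A$ is \cite[Lemma~6.6]{Z}, where it is deduced from the existence theorem; we reverse this order. The description of $\Gamma^+_A$ by mutual energies (Lemma~\ref{dual}) is a variant of one in \cite[Section~3.1]{F2}, and expanding a square as in \eqref{key} is a standard device, cf.\ \cite[Section~3.1]{Zp}. The passage from (b) to (c) and (d) follows \cite[Section~2.2]{F2} and \cite[Section~9.2]{Z}, and the second maximum principle is applied as in \cite[Section~8.1]{Z}. What we add is step \eqref{step}, which we have not met elsewhere, and the observation that with it these elementary steps suffice.
\end{remark}

\section{Potentials and inner capacity}\label{sec-pot}

The setting is that of \cite{F1,Z}. The space $X$ is locally compact and Hausdorff, with no countability assumption. Measures are Radon measures \cite{B}, and $S(\mu)$ is the support of $\mu$. A positive measure $\mu$ is \emph{concentrated} on $A$ if $X\setminus A$ is locally $\mu$-negligible; by inner regularity, $\mu(K)\uparrow\mu(X)$ as $K\uparrow A$ in that case.

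A \emph{kernel} is a symmetric, lower semicontinuous (l.s.c.) function $\kappa:X\times X\to(-\infty,\infty]$, which may take negative values only if $X$ is compact. For positive $\mu$ and $\nu$, the potential $\kappa\mu:=\int\kappa(\cdot,y)\,d\mu(y)$ is l.s.c.\ and bounded below, and the mutual energy is
\[\langle\mu,\nu\rangle:=\int\kappa\mu\,d\nu=\int\kappa\nu\,d\mu,\qquad\|\mu\|^2:=\langle\mu,\mu\rangle.\]

\subsection{Principles}
The kernel is always assumed \emph{perfect} \cite[Section~3.3]{F1}. Thus the mutual energy makes the signed measures of finite energy a pre-Hilbert space with the norm $\|\cdot\|$, the cone $\E^+$ is complete in this norm, and norm (or \emph{strong}) convergence in $\E^+$ implies vague convergence to the same limit.

The two maximum principles are assumed only where stated. We need them only for $\mu,\nu\in\E^+$:
\begin{align*}
\text{\emph{first} (Frostman's):}&\quad\kappa\mu\leqslant1\text{ on $S(\mu)$}\ \Longrightarrow\ \kappa\mu\leqslant1\text{ on $X$};\\
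\text{\emph{second} (domination):}&\quad\kappa\mu\leqslant\kappa\nu\text{ $\mu$-a.e.}\ \Longrightarrow\ \kappa\mu\leqslant\kappa\nu\text{ on $X$}.
\end{align*}

\subsection{Two textbook facts}
Beyond the definitions and elementary integration theory, we use only the following.
\begin{itemize}
\item[(L)] Let $\psi:X\to(-\infty,\infty]$ be l.s.c., with $\psi\geqslant0$ if $X$ is noncompact. If a net of positive measures $\mu_s$ converges vaguely to $\mu$, then
\[\int\psi\,d\mu\leqslant\liminf_s\int\psi\,d\mu_s.\]
See \cite[Section~IV.1, Proposition~4]{B}; for compact $X$, add a constant to $\psi$.
\item[(N)] A nonempty, complete, convex subset $C$ of a real pre-Hilbert space has a point $\gamma$ of least norm, and
\[\langle\gamma,\mu\rangle\geqslant\|\gamma\|^2\quad\text{for all $\mu\in C$}.\]
See \cite[Theorem~1.12.3]{E}; for the inequality, expand $\|\gamma+t(\mu-\gamma)\|^2\geqslant\|\gamma\|^2$ and let $t\downarrow0$.
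\end{itemize}
Taking $\psi:=1_{X\setminus K}$ in (L), we see that
\begin{equation}\label{closed}
\E'_K=\E^+_K\quad\text{for compact $K$}.
\end{equation}

\subsection{Inner capacity}
The \emph{inner capacity} of $A\subset X$ is given by
\[1/c_*(A):=\inf\,\bigl\{\|\mu\|^2:\ \mu\in\E^+_A,\ \mu(X)=1\bigr\},\qquad\inf\varnothing:=\infty.\]
It increases with $A$, and it is nonzero exactly when $\E^+_A$ contains a measure of unit mass. A property holds \emph{nearly everywhere} (n.e.) on $A$ if the points of $A$ where it fails form a set of inner capacity zero. The next lemma is well known, cf.\ \cite[Section~2.3]{F1}; we include its proof.

\begin{lemma}\label{basic}
Let $c_*(A)<\infty$.
\begin{itemize}
\item[(i)] Every $\mu\in\E^+_A$ has finite mass, and $c_*(K)\uparrow c_*(A)$ as $K\uparrow A$.
\item[(ii)] If $B$ is a Borel set with $c_*(A\cap B)=0$, then $\mu(B)=0$ for all $\mu\in\E^+_A$.
\end{itemize}
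\end{lemma}

\begin{proof}
(i) Put $s:=\sup_{K\in\mathfrak C_A}c_*(K)\leqslant c_*(A)$. For $\mu\in\E^+_A$ and $K\in\mathfrak C_A$, the definition of $c_*(K)$ gives $\mu(K)^2\leqslant s\|\mu|_K\|^2$. Moreover, $\limsup_{K\uparrow A}\|\mu|_K\|^2\leqslant\|\mu\|^2$.\footnote{This is clear if $\kappa\geqslant0$. Otherwise $X$ is compact and $\kappa+q\geqslant0$ for some constant $q>0$, so that $\|\mu|_K\|^2\leqslant\|\mu\|^2+q\bigl(\mu(X)^2-\mu(K)^2\bigr)$. The same comparison shows that $\mu|_B$ has finite energy for every Borel set $B$.} Hence $\mu(X)^2\leqslant s\|\mu\|^2$, which shows both that $\mu(X)<\infty$ and that $c_*(A)\leqslant s$.

(ii) Otherwise $\mu|_B/\mu(B)$ would be a measure of unit mass in $\E^+_{A\cap B}$.
\end{proof}

\section{Construction of $\gamma_A$ for arbitrary $A$}\label{sec-constr}

From now on, $A\subset X$ is any set with $c:=c_*(A)<\infty$. No maximum principle is assumed in this section.

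\begin{lemma}\label{dual}
A measure $\nu\in\E^+$ belongs to $\Gamma^+_A$ if and only if
\begin{equation}\label{eq-dual}
\mu(X)\leqslant\langle\nu,\mu\rangle
\end{equation}
for all $\mu\in\E^+_A$. In that case \eqref{eq-dual} holds for all $\mu\in\E'_A$. Consequently, \eqref{key} is valid.
\end{lemma}

\begin{proof}
Consider the Borel set $B:=\{\kappa\nu<1\}$. If $\nu\in\Gamma^+_A$ and $\mu\in\E^+_A$, then $\mu(B)=0$ by Lemma~\ref{basic}(ii), and integrating $\kappa\nu$ gives \eqref{eq-dual}. If $\nu\notin\Gamma^+_A$, there is a measure $\mu\in\E^+_{A\cap B}$ of unit mass, and then $\langle\nu,\mu\rangle<1=\mu(X)$.

Inequality \eqref{eq-dual} passes to strong limits in $\mu$, by (L) with $\psi:=1$. Inserting it in $\|\nu-\mu\|^2=\|\nu\|^2-2\langle\nu,\mu\rangle+\|\mu\|^2$ gives \eqref{key}.
\end{proof}

\begin{theorem}\label{exist}
There is a measure $\gamma\in\E'_A\cap\Gamma^+_A$ such that
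\[\gamma(X)=\|\gamma\|^2=c\quad\text{and}\quad\kappa\gamma\leqslant1\text{ \ on $S(\gamma)$}.\]
\end{theorem}

\begin{proof}
If $c=0$, take $\gamma:=0$. Otherwise the convex set
\[M:=\bigl\{\mu\in\E^+_A:\ \mu(X)=c\bigr\}\]
is nonempty, and $\inf_{\mu\in M}\|\mu\|^2=c^2/c=c$. Its strong closure in $\E^+$ is convex and complete, and so has a point $\gamma$ of least norm. Then $\gamma\in\E'_A$, $\|\gamma\|^2=c$, and by (N),
\[\langle\gamma,\mu\rangle\geqslant c=\mu(X)\quad\text{for all $\mu\in M$}.\]
Every measure in $\E^+_A$ has finite mass, and hence is a nonnegative multiple of a member of $M$. Therefore $\gamma\in\Gamma^+_A$, by Lemma~\ref{dual}.

Choose $\mu_j\in M$ converging to $\gamma$ strongly, and hence vaguely. The function $(\kappa\gamma-1)^+$ is nonnegative and l.s.c., and by Lemma~\ref{basic}(ii) it equals $\kappa\gamma-1$ $\mu_j$-a.e. Thus (L) gives
\begin{equation}\label{step}
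\int(\kappa\gamma-1)^+\,d\gamma\leqslant\liminf_{j\to\infty}\int(\kappa\gamma-1)\,d\mu_j=\lim_{j\to\infty}\,\langle\gamma,\mu_j\rangle-c=0.
\end{equation}
The open set $\{\kappa\gamma>1\}$ is therefore $\gamma$-negligible, that is, disjoint from $S(\gamma)$. It follows that $\|\gamma\|^2=\int\kappa\gamma\,d\gamma\leqslant\gamma(X)$, and the reverse inequality is \eqref{eq-dual} with $\mu=\nu=\gamma$.
\end{proof}

\begin{corollary}\label{cor}
This $\gamma$ is the unique measure $\gamma_A$ of least energy in $\Gamma^+_A$. Moreover, $G(\gamma_A)=c$ and
\begin{equation}\label{gap}
G(\mu)+\|\mu-\gamma_A\|^2\leqslant c\quad\text{for all $\mu\in\E'_A$}.
\end{equation}
\end{corollary}

\begin{proof}
We have $G(\gamma)=\|\gamma\|^2=c$, and $\gamma$ may take either place in \eqref{key}. The choice $\mu:=\gamma$ gives $\|\nu\|^2\geqslant\|\gamma\|^2+\|\nu-\gamma\|^2$ for all $\nu\in\Gamma^+_A$, which proves the first claim. The choice $\nu:=\gamma$ gives \eqref{gap}.
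\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{refined}}\label{sec-char}

Existence and uniqueness of $\gamma_A$ have just been proved. The results of Sect.~\ref{sec-constr} also apply to every $K\in\mathfrak C_A$, and $\gamma_K$ will denote the measure they provide. Its agreement with the measure named in Theorem~\ref{main}(f) is checked in Sect.~\ref{sec-e}.

\subsection{Proof of (b), (c), (d) and of the first two relations in (f)}
Assertion (b) is contained in Corollary~\ref{cor}. By Theorem~\ref{exist}, $\gamma_A$ lies in $\widehat\E'_A$, has mass $c$, and satisfies the inequalities in (d). Conversely, if $\mu\in\E'_A$ and $\|\mu\|^2\leqslant\mu(X)$, then $\mu(X)\leqslant G(\mu)$, and \eqref{gap} yields
\[\mu(X)+\|\mu-\gamma_A\|^2\leqslant c.\]
Hence $\mu(X)<c$ unless $\mu=\gamma_A$. This proves (d). It also proves (c), since $\|\mu\|^2\leqslant\mu(X)$ for every $\mu\in\widehat\E'_A$.

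For $K\in\mathfrak C_A$ we have $\gamma_K\in\E'_K\subset\E'_A$ and $G(\gamma_K)=c_*(K)$. By \eqref{gap} and Lemma~\ref{basic}(i),
\[\|\gamma_K-\gamma_A\|^2\leqslant c-c_*(K)\to0\quad\text{as $K\uparrow A$}.\]
Thus $\gamma_K\to\gamma_A$ strongly, and therefore vaguely. Limits are unique in both topologies.

\subsection{Proof of (e)}\label{sec-e}
Assume the first maximum principle. By Theorem~\ref{exist}, $\kappa\gamma_A\leqslant1$ on $X$, and since $\gamma_A\in\Gamma^+_A$, equality holds n.e.\ on $A$.

Let $\tau\in\E'_A$ also have potential $1$ n.e.\ on $A$. By Lemma~\ref{basic}(ii),
\[\langle\tau,\mu\rangle=\mu(X)=\langle\gamma_A,\mu\rangle\quad\text{for all $\mu\in\E^+_A$}.\]
So $\tau-\gamma_A$ is orthogonal to $\E^+_A$, and hence to its closure $\E'_A$, which contains both $\tau$ and $\gamma_A$. Therefore $\|\tau-\gamma_A\|=0$, and (e) follows.

By \eqref{closed}, assertion (e) for $K\in\mathfrak C_A$ is the description of $\gamma_K$ given in (f).

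\subsection{Proof of (a) and of the third relation in (f)}
Assume the second maximum principle. Let $K\in\mathfrak C_A$ and $\nu\in\Gamma^+_K$. Since $\gamma_K\in\E^+_K$ by \eqref{closed}, Theorem~\ref{exist} and Lemma~\ref{basic}(ii) give $\kappa\gamma_K\leqslant1\leqslant\kappa\nu$ $\gamma_K$-a.e., and so
\[\kappa\gamma_K\leqslant\kappa\nu\quad\text{on $X$}.\]
Taking $\nu:=\gamma_L$, where $K\subset L\in\mathfrak C_A$, shows that the net $(\kappa\gamma_K)$ increases. We may also take any $\nu\in\Gamma^+_A$. As $\gamma_K\to\gamma_A$ vaguely, (L) with $\psi:=\kappa(x,\cdot)$ gives
\[\kappa\gamma_A(x)\leqslant\lim_{K\uparrow A}\,\kappa\gamma_K(x)\leqslant\kappa\nu(x)\quad\text{for all $x\in X$ and $\nu\in\Gamma^+_A$}.\]
This is the inequality in (a), and for $\nu:=\gamma_A$ it is the third relation in (f).

Any measure $\mu\in\E^+$ with either of these two properties has the same potential as $\gamma_A$. Then $\|\mu\|^2=\langle\mu,\gamma_A\rangle=\|\gamma_A\|^2$, whence $\|\mu-\gamma_A\|=0$. Theorems~\ref{main} and~\ref{refined} are proved.\qed

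\section{On the role of the maximum principles}

\begin{remark}
By Theorem~\ref{refined}, assertions (b)--(d) hold for the Riesz kernels $|x-y|^{\alpha-n}$ on $\mathbb R^n$ of all orders $0<\alpha<n$, these being perfect. Assertions (b)--(e) hold for the logarithmic kernel on a closed disc of radius less than $1$, which is perfect and obeys the first maximum principle, though not the second. For these properties of the kernels, see \cite[Example~1.1]{Zp} and the references there.
\end{remark}

\begin{remark}
The principles retained in Theorem~\ref{refined} cannot be omitted. On $X=\{1,\dots,n\}$, any symmetric, strictly positive definite matrix is a perfect kernel, and n.e.\ means everywhere. By \eqref{key}, a measure in $\E^+_A\cap\Gamma^+_A$ whose mass equals its energy is $\gamma_A$. Let $\delta_i$ be the unit mass at $i$, let $A:=\{1,2\}$, and consider the kernels
\[\begin{pmatrix}1&2\\2&5\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}.\]
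For the first, $\gamma_A=\delta_1$ has potential $(1,2)$, so (e) fails. For the second, $\gamma_A=(\delta_1+\delta_2)/3$ has potential $(1,1,\frac13)$. Here $\delta_1\in\Gamma^+_A$ has potential $(2,1,0)$, so (a) fails, while $\gamma_{\{2\}}=\delta_2/2$ has potential $(\frac12,1,\frac12)$, so the net of potentials in (f) is not increasing.
\end{remark}

\end{document}
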